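\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CP{\mathbb{CP}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title{Log terminal singularities \\ with no resolution of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex variety of dimension $m$ with {\it log terminal}
singularities, and let $\pi:Y\to X$ be a resolution. One says that $\pi$
is of {\it Fano type} if, locally over $X$, the bundle $-K_Y$ has a
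semipositive singular metric whose volume form is integrable. Crepant
resolutions have this property. So do toric resolutions, and minimal
resolutions of log terminal surfaces.

In this paper we answer the question of whether {\it every} log terminal
singularity has a resolution of Fano type. The question comes from
K\"ahler geometry, through a theorem of Boucksom, Jonsson and Trusiani
\cite{BJT}, of which the following is a special case.

\begin{thm} Let $(X,\omega)$ be a compact K\"ahler space with log terminal
singularities and coercive Mabuchi energy. Let $\pi:Y\to X$ be a
resolution of Fano type, and $\eta$ a K\"ahler form on $Y$. Then the
Mabuchi energy of $\pi^*\omega+\epsilon\eta$ is coercive for all
small $\epsilon>0$.
\label{bjtthm}
\end{thm}

By Chen and Cheng \cite{ChCh} these classes then contain K\"ahler metrics
of constant scalar curvature. Resolutions of Fano type are also assumed by
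Pan and T\^o \cite{PaTo} in their existence theorem for singular metrics of
constant scalar curvature, and they supply the approximations which
Sz\'ekelyhidi \cite{Szek} uses to study singular K\"ahler--Einstein spaces.
If they always existed, the hypothesis could be dropped from all these
results. As far as I know this has remained open.

We show that they do not always exist, as soon as $m\ge 3$. Our main
results are Theorems \ref{kltthm} and \ref{quotthm}. The first gives
an isolated log terminal singularity with no resolution of Fano type in
each dimension $m\ge 3$. The second gives {\it isolated quotient
singularities} $\C^m/G$ with the same property, beginning in dimension 4.
Both dimensions are the least possible: the first by the result on surfaces
above, and the second by Theorem \ref{threethm}. Theorem \ref{cythm} adds a
Calabi--Yau hypersurface with a single terminal singular point.

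Section 2 contains the definitions. In \S 3 we state the results and write
down the examples, leaving the proofs to \S 6. Section 4 proves an
inequality satisfied by each exceptional divisor of a resolution of Fano
type. In \S 5 we use monodromy to find divisors on an arbitrary resolution,
and these will be the divisors that violate the inequality.

Several ingredients are due to others. The hypersurfaces of Example
\ref{kltex} are of the kind studied by Ishii and Prokhorov \cite{IsPr} as
{\it exceptional singularities}, and their exponents, taken from Sylvester's
sequence, appear in Boyer, Galicki and Koll\'ar \cite{BGK}. The link between
eigenvalues and discrepancies is that of Ito and Reid \cite{ItRe}. Using
arcs to compare resolutions goes back to Nash \cite{Nash}, and the idea that
the monodromies of the exceptional divisors must generate $G$ is applied to
crepant resolutions by Yamagishi \cite{Yama}. In \S 4 we pass from
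holomorphic to plurisubharmonic functions by Demailly's approximation
method, as in Boucksom, Favre and Jonsson \cite{BFJ}.

Our results concern the hypothesis of Theorem \ref{bjtthm}. They do not
rule out metrics of constant scalar curvature on resolutions of these
singularities.

\section{Resolutions of Fano type}

Let $X$ be a normal affine variety with $K_X$ $\Q$-Cartier, and let
$x\in X$. Write ${\mathcal O}_x$ for the ring of germs of holomorphic
functions at $x$. By a {\it resolution} of $(X,x)$ we mean a proper
bimeromorphic map $\pi:Y\to U$, where $Y$ is a complex manifold and $U$ is
an open neighbourhood of $x$, which we shrink when necessary. We do not ask
that $\pi$ be projective, or an isomorphism over the nonsingular points.

A {\it divisor over} $x$ is a prime divisor $F$ in a resolution with
$\pi(F)=\{x\}$. We identify two of these if they define the same valuation
$\ord_F$ on ${\mathcal O}_x$. The {\it log discrepancy} of $F$ is
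\[
A(F)=A_X(F)=1+\ord_F(K_Y-\pi^*K_X).
\]
Every such $F$ occurs on a projective algebraic resolution. Indeed, its
centre on any one of these is a subvariety of the fibre over $x$. If the
centre is not a divisor, then blowing it up and resolving lowers the log
discrepancy of $F$ over the resolution by at least 1, and this can happen
only finitely often. An isolated singularity is {\it log terminal} if
$A(F)>0$ for all divisors over $x$, and {\it terminal} if $A(F)>1$ for all
of them. For klt and log canonical pairs we follow Koll\'ar and
Mori~\cite{KoMo}.

A {\it divisorial valuation} is a positive multiple $v=c\ord_F$, and we put
$A(v)=cA(F)$. Suppose $\Phi:X'\to X$ is dominant and generically finite,
and $v'$ is an extension of $v$ with a centre on $X'$. Then $v'$ is
divisorial, and as in \cite[Prop.~5.20]{KoMo} we have
\begin{equation}
A_X(v)=A_{X'}(v')+v'(K_{X'}-\Phi^*K_X).
\label{covereq}
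\end{equation}

A singular Hermitian metric on $-K_Y$ is the same thing as a singular
volume form $\nu$ on $Y$. In holomorphic coordinates it is
$\e^{-2\phi}\d V$, and we call $\phi$ a {\it local weight} of~$\nu$.

\begin{dfn} A resolution $\pi:Y\to U$ of $(X,x)$ is of {\it Fano type} if,
after shrinking $U$, there is a singular volume form on $Y$ whose local
weights $\phi$ are plurisubharmonic, with $\e^{-2\phi}$ locally integrable.
It is {\it weakly of Fano type} if instead $\e^{-2c\phi}$ is locally
integrable for all $c\in(0,1)$.
\label{fanodef}
\end{dfn}

For a compact space $(X,\omega)$, the definition of \cite{BJT} asks for a
locally integrable $\nu$ whose curvature is bounded below by a multiple of
$-\pi^*\omega$. Adding a multiple of a local potential of $\omega$ to the
weights, we obtain Definition \ref{fanodef} at each point of $X$. So to rule
out global resolutions of Fano type it is enough to rule out local ones.

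The usual algebraic condition also implies ours. If $\Delta_Y\ge 0$, the
pair $(Y,\Delta_Y)$ is klt, and $-(K_Y+\Delta_Y)$ is $\pi$-semiample, then
$\pi$ is of Fano type. If the pair is only log canonical, then $\pi$ is
weakly of Fano type. Taking $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ gives the
following well-known criterion.

\begin{lem} Let $\Delta$ be an effective $\Q$-Cartier $\Q$-divisor with
$(X,\Delta)$ klt. If $A(F)-\ord_F\Delta\le 1$ for every exceptional divisor
$F$ of $\pi$, then $\pi$ is of Fano type.
\label{critlem}
\end{lem}

For crepant resolutions and minimal resolutions of surfaces one takes
$\Delta=0$. For toric resolutions one takes $1-\epsilon$ times the toric
boundary.

\section{Singularities with no resolution of Fano type}

Here are our results, which will be proved in~\S 6.

\begin{thm} For every $m\ge 3$ there is an isolated log terminal
singularity of dimension $m$, no resolution of which is even weakly of Fano
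type.
\label{kltthm}
\end{thm}

\begin{thm} Let $m\ge 4$ be a prime power. Then there are finite subgroups
$G\subset{\rm U}(m)$ of arbitrarily large order, acting freely on
$\C^m\setminus\{0\}$, such that no resolution of $(\C^m/G,0)$ is even weakly
of Fano type.
\label{quotthm}
\end{thm}

I do not know whether $m$ need be a prime power. The condition $m\ge 4$ is
necessary, by the next result.

\begin{thm} Let $G\subset{\rm U}(3)$ be a finite group acting freely on
$\C^3\setminus\{0\}$. Then $(\C^3/G,0)$ has a resolution of Fano type.
\label{threethm}
\end{thm}

These singularities occur on compact K\"ahler--Einstein spaces.

\begin{cor} For every $m\ge 3$ there is a projective variety of dimension
$m$ with isolated log terminal singularities and a singular
K\"ahler--Einstein metric, which has no resolution of Fano type. When
$m\ge 4$ is a prime power it may be taken to be an orbifold.
\end{cor}

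\begin{proof} Take $(X,x)$ from Theorem \ref{kltthm} or \ref{quotthm}.
Compactify $X$, and resolve all singular points except $x$. Now form the
double cover branched along a general, sufficiently ample divisor. It has
ample canonical class and two singular points, each isomorphic to $(X,x)$.
The metric exists by Eyssidieux, Guedj and Zeriahi~\cite{EGZ}.
\end{proof}

Nor does it help to assume that the singularities are Gorenstein and
terminal, or that the metric is Ricci-flat.

\begin{thm} There is a hypersurface $X$ of degree $13$ in $\CP^{12}$ with
exactly one singular point $x$, which is terminal, such that no K\"ahler
resolution of $X$ is weakly of Fano type over~$x$.
\label{cythm}
\end{thm}

\subsection{Examples}

\begin{ex} Let $m\ge 3$. Put $a_0=2$, let $a_j=a_0\cdots a_{j-1}+1$ for
$0<j<m$, and let $a_m=a_0\cdots a_{m-1}-1$. These numbers are increasing and
pairwise coprime, with $a_1=3$ and $a_2=7$. Set $r=a_2\cdots a_m$ and
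$N=r+6$, and define
\[
C=\bigl\{z\in\C^{m+1}:z_0^2+z_1^3+z_2^{a_2}+\cdots+z_m^{a_m}=0\bigr\}.
\]
With $\zeta=\e^{2\pi i/N}$, let $G\cong\Z_N$ be generated by
\[
g:(z_0,\ldots,z_m)\mapsto\bigl(\zeta^3z_0,\ \zeta^2z_1,\
\zeta^{-r/a_2}z_2,\ \ldots,\ \zeta^{-r/a_m}z_m\bigr).
\]
Each term of the equation is multiplied by $\zeta^6$, so $G$ acts on $C$.
Since $N$ is prime to $6r$, the action is free away from 0. The singularity
of Theorem \ref{kltthm} is $C/G$. For $m=3$ it is
\[
\bigl\{z_0^2+z_1^3+z_2^7+z_3^{41}=0\bigr\}\big/\Z_{293},
\quad\text{with weights $(3,2,-41,-7)$.}
\]
\label{kltex}
\end{ex}

\begin{ex} Let $m\ge 4$ be a power of a prime $\ell$, and let $q>6m^2$ be a
multiple of $m$. Put $a=1+q+\cdots+q^{m-1}$, so that $a$ is prime to $q$ and
to $m$, and $q^m\equiv 1$ mod $a$. With $\zeta=\e^{2\pi i/a}$ and
$\xi=\e^{2\pi i/m}$, define
\begin{align*}
S(z_0,\ldots,z_{m-1})&=\bigl(\zeta z_0,\zeta^qz_1,\ldots,
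\zeta^{q^{m-1}}z_{m-1}\bigr),\\
T(z_0,\ldots,z_{m-1})&=(z_1,\ldots,z_{m-1},\xi z_0).
\end{align*}
Then $S$ has order $a$, $T$ has order $m^2$, and $TST^{-1}=S^q$. So
$G=\langle S,T\rangle$ has order~$am^2$.

An element of $G$ of prime order either lies in $\langle S\rangle$, or is
conjugate to an element of the Sylow subgroup $\langle T\rangle$. All the
eigenvalues of $S$ have order $a$. The eigenvalues of $T$ are the $m$th
roots of $\xi$, which all have order $m^2$. Hence no element of prime order
has eigenvalue 1, and $G$ acts freely on $\C^m\setminus\{0\}$. These are the
groups of Theorem \ref{quotthm}. They are of type I in the classification
given in Wolf \cite{Wolf}.
\label{quotex}
\end{ex}

\begin{ex} Give $\CP^{12}$ coordinates
$[x_0,x_1,\ldots,x_4,y_1,\ldots,y_8]$. Let $X$ be a general member of the
linear system spanned by
\[
x_0^3x_i^{10},\quad x_i^{13},\quad x_0y_j^{12},\quad y_j^{13}
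\qquad(1\le i\le 4,\ 1\le j\le 8).
\]
The only base point is $x=[1,0,\ldots,0]$, so $X$ is nonsingular elsewhere
by Bertini's Theorem. Multiplying each affine coordinate by a suitable unit
identifies the germ $(X,x)$ with the germ at 0 of
\[
C=\bigl\{x_1^{10}+\cdots+x_4^{10}+y_1^{12}+\cdots+y_8^{12}=0\bigr\}
\subset\C^{12}.
\]
This is the hypersurface of Theorem \ref{cythm}.
\label{cyex}
\end{ex}

\section{Valuations and plurisubharmonic functions}

Let $\psi$ be plurisubharmonic on a complex manifold, and $D$ a prime
divisor with local equation $y$. Write $D(\psi)$ for the generic Lelong
number of $\psi$ along $D$. We need the following facts, which can be found
in Demailly \cite{Dema}.

By Siu's decomposition, $\psi-D(\psi)\log|y|$ is plurisubharmonic, and has
Lelong number zero at a very general point of $D$. Skoda's integrability
theorem and H\"older's inequality then show that the {\it multiplier ideal}
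${\mathcal J}(\psi)$, of germs $f$ with $|f|^2\e^{-2\psi}$ integrable, is
generated by $y^{\lfloor D(\psi)\rfloor}$ near a general point of $D$.
Finally, let $L$ be a line bundle on a weakly pseudoconvex K\"ahler manifold
$Z$, with a singular metric whose curvature dominates a K\"ahler form and
whose multiplier ideal is $\mathcal I$. Then {\it Nadel's Vanishing Theorem}
says that $H^1\bigl(Z,(K_Z+L)\otimes{\mathcal I}\bigr)=0$.

\begin{prop} Let $\pi:Y\to U$ be a resolution of $(X,x)$ which is weakly of
Fano type, and $F\subset Y$ a divisor over $x$. Let $w$ be a divisorial
valuation over $x$, and suppose $\ord_Ff\le c\,w(f)$ for all
$f\in{\mathcal O}_x$. Then
\begin{equation}
A(F)\le 1+c\,A(w).
\label{keyeq}
\end{equation}
\label{keyprop}
\end{prop}

\begin{proof} Rescaling $w$ and $c$, we may suppose $w=\ord_E$. Take $U$ to
be Stein, with a generator $\sigma$ of $\kappa K_X$ for some $\kappa\ge 1$.
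Let $\nu$ be the volume form of Definition \ref{fanodef}. On the set of
nonsingular points of $U$ over which $\pi$ is an isomorphism we can write
$\nu=\e^{-2\psi}|\sigma|^{2/\kappa}$, with $\psi$ plurisubharmonic. This set
has complement of codimension at least 2, so $\psi$ extends to a
plurisubharmonic function on $U$ by Grauert and Remmert~\cite{GrRe}.

On $Y$ we have $\psi=\phi+\frac1\kappa\log|h|$, where $\phi$ is a local
weight of $\nu$ and $h$ is a local equation of $\kappa(K_Y-\pi^*K_X)$. Now
$F(\phi)\ge 0$. Pulling back $\e^{-2c'\phi}\d V$ to a resolution containing
$E$ and using integrability gives $c'E(\phi)<A_Y(E)$ for all $c'<1$.
Therefore
\begin{equation}
F(\psi)\ge A(F)-1\qquad\text{and}\qquad E(\psi)\le A(E).
\label{leloneq}
\end{equation}
It remains to show that $F(\psi)\le c\,E(\psi)$.

Choose a projective resolution $Z\to X$ containing $E$ and $F$, and a very
ample line bundle $L$ on $Z$. Put $M=K_Z+(m+1)L$. As $X$ is affine and
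$Z\to X$ is birational, $M^{-1}$ has a nonzero section $\theta$. The
preimage $Z_U$ of $U$ is K\"ahler and weakly pseudoconvex.

Fix $k\ge 1$, and let $n=\lfloor kE(\psi)\rfloor$. Choose $z\in E$ near
which ${\mathcal J}(k\psi)$ is generated by $y^n$, where $y$ is a local
equation of $E$. Let $\chi$ be a smooth metric on $L$ of positive curvature,
and $\chi_z$ the singular metric defined by sections of $L$ generating the
ideal of $z$, both written as weights. Give $(m+1)L$ the weight
$k\psi+m\chi_z+\chi$, and let $\mathcal I$ be its multiplier ideal.

Then ${\mathcal I}\subset{\mathcal J}(k\psi)$, with equality away from $z$.
Also $y^n\notin{\mathcal I}_z$, because $|y|^{2n}\e^{-2k\psi}$ has a positive
lower bound near $z$, while $\e^{-2m\chi_z}$ is not integrable there. Thus
${\mathcal I}_z\subset{\mathfrak m}_zy^n$. By Nadel's Theorem there is a
section $\sigma_k$ of $M\otimes{\mathcal J}(k\psi)$ over $Z_U$ which is
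congruent to $y^n$ modulo ${\mathcal I}_z$. It vanishes to order exactly $n$
along $E$, and to order at least $kF(\psi)-1$ along~$F$.

The function $f_k=\theta\sigma_k$ descends to $U$, and so
\[
kF(\psi)-1\le\ord_Ff_k\le c\ord_Ef_k\le c\bigl(kE(\psi)+\ord_E\theta\bigr).
\]
Dividing by $k$ and letting $k\to\infty$ gives $F(\psi)\le c\,E(\psi)$. With
\eqref{leloneq} this proves \eqref{keyeq}.
\end{proof}

We shall apply this to quotients of cones. From now on $C$ is one of the
following, with $\C^*$ acting on the coordinates $z_i$ with positive integer
weights~$w_i$:
\begin{itemize}
\item[(i)] $C=\C^m$, with all $w_i=1$. We put $\alpha=m$.
\item[(ii)] $C\subset\C^{m+1}$ is a weighted homogeneous hypersurface of
degree $d$, singular only at 0. We put $\alpha=\sum_iw_i-d$, and assume
$\alpha>0$.
\end{itemize}
In each case $K_C$ has a generator $\Omega$ of weight $\alpha$. A nonzero
germ $f$ on $C$ at 0 has an expansion $f_k+f_{k+1}+\cdots$ into homogeneous
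functions with $f_k\ne 0$, and we write $\wt(f)=k$.

\begin{dfn} For a divisorial valuation $v$ over $0\in C$, define
\[
t(v)=\min_i\frac{v(z_i)}{w_i},\quad
I(v)=\{i:v(z_i)=t(v)w_i\},\quad
B(v)=A(v)-\alpha\,t(v).
\]
Fix $i\in I(v)$, and let $\Sigma$ be a connected component of
$C\cap\{z_i=1\}$, with coordinate functions $u_j$. It is nonsingular, being
transverse to the orbits of $\C^*$. Define $\Phi:\C\times\Sigma\to C$ by
$z_j=s^{w_j}u_j$, and extend $v$ to the function field of $\C\times\Sigma$.
Then
\[
v(s)=t(v)>0\qquad\text{and}\qquad v(u_j)=v(z_j)-t(v)w_j\ge 0.
\]
So $v$ has a centre $\{0\}\times\Sigma_v$, where $\Sigma_v$ is a subvariety
of~$\Sigma$.
\end{dfn}

The map $\Phi$ is \'etale where $s\ne 0$, and by homogeneity $\Phi^*\Omega$
is $s^{\alpha-1}$ times a nowhere vanishing form. Thus \eqref{covereq} gives
\begin{equation}
B(v)=A_{\C\times\Sigma}(v)-v(s).
\label{beq}
\end{equation}
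That is, $B(v)$ is the log discrepancy of $v$ for the pair
$(\C\times\Sigma,\{s=0\})$. In particular $B(v)\ge 0$, so $C$ is log
terminal. As $\wt$ is the restriction of $\ord_{\{s=0\}}$, it is a
divisorial valuation with $A(\wt)=\alpha$.

\begin{lem} Let $p\in\Sigma_v$.
\begin{itemize}
\item[{\rm(a)}] Suppose $h_1,\ldots,h_l$ are regular functions on $\Sigma$
which vanish at $p$ and have independent differentials there. Then
$B(v)\ge v(h_1)+\cdots+v(h_l)$.
\item[{\rm(b)}] Let $f$ be a germ on $C$ with leading term $f_k$, and let
$\mu=\mult_p(f_k|_\Sigma)$. Then $v(f)\le k\,t(v)+\mu B(v)$.
\end{itemize}
\label{conelem}
\end{lem}

\begin{proof} The divisor of $sh_1\cdots h_l$ has simple normal crossings
near $(0,p)$, so it is log canonical there. With \eqref{beq} this
proves~(a).

For (b) we may suppose $f$ is a polynomial, as terms of sufficiently high
degree do not affect $v(f)$. Write $\Phi^*f=s^kf'$, so that $f'$ restricts
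to $f_k|_\Sigma$ on $\{s=0\}$. If $\mu=0$ then $v(f')=0$. Otherwise
$(\Sigma,c\dv f_k)$ is klt near $p$ for $0<c<1/\mu$, by
\cite[Lem.~8.10]{Koll}. Inversion of adjunction \cite[Th.~5.50]{KoMo} shows
that $(\C\times\Sigma,\{s=0\}+c\dv f')$ is log canonical near $(0,p)$. Hence
$c\,v(f')\le B(v)$, and we let $c\to 1/\mu$.
\end{proof}

Now let $G$ be a finite group of linear automorphisms of $C$, commuting with
$\C^*$ and acting freely on $C\setminus\{0\}$. Let $X=C/G$, and let $x$ be
the image of 0. If $F$ is a divisor over $x$ and $v$ is an extension of
$\ord_F$ to $C$, then $A(v)=A(F)$ by \eqref{covereq}. So $X$ is log
terminal. Note that $v$ takes {\it integer} values on $G$-invariant rational
functions.

\begin{prop} In this situation, suppose $F$ lies on a resolution which is
weakly of Fano type. Suppose $p\in\Sigma_v$ and $\delta>0$ satisfy
$\mult_p(f|_\Sigma)\le\delta k$ for every nonzero, $G$-invariant,
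homogeneous $f$ of degree $k$. Then
\begin{equation}
(1-\alpha\delta)\,B(v)\le 1.
\label{coneeq}
\end{equation}
\label{coneprop}
\end{prop}

\begin{proof} The leading term of an invariant germ is invariant. So by
Lemma \ref{conelem}(b) we can apply Proposition \ref{keyprop} with $w$ the
restriction of $\wt$, and $c=t(v)+\delta B(v)$. This gives
$\alpha t(v)+B(v)\le 1+\alpha t(v)+\alpha\delta B(v)$.
\end{proof}

\section{Exceptional divisors and monodromy}

We keep the notation $X=C/G$. To use Proposition \ref{coneprop} we must find
a divisor with $B(v)$ large on a resolution about which we know nothing. The
tool for this is the $G$-covering $C\setminus\{0\}\to X\setminus\{x\}$.

An {\it arc} is a germ of a nonconstant holomorphic map
$\gamma:(\C,0)\to(X,x)$. It lifts to a multivalued map to $C$, and going
once round 0 changes the lift by an element of $G$. This element, defined up
to conjugacy, is the {\it monodromy} of~$\gamma$.

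Similarly, let $F\subset Y$ be a divisor over $x$. Near a general point of
$F$ there are coordinates $(y_1,\ldots,y_m)$ with
$\pi^{-1}(x)=\{y_1=0\}$. Then $\pi$ lifts to a map $\tilde\pi$ to $C$, which
is holomorphic in $y_2,\ldots,y_m$ and a root of $y_1$. Let $g_F\in G$ be
its monodromy round $F$. We extend $\ord_F$ to $C$ by taking $v_F(h)$ to be
the order of $h\circ\tilde\pi$ in $y_1$. Clearly
\begin{equation}
h\circ g_F=\e^{2\pi i\theta}h\quad\Longrightarrow\quad
v_F(h)\in\theta+\Z.
\label{monoeq}
\end{equation}

\begin{prop} Let $\pi:Y\to U$ be any resolution of $(X,x)$, and $H$ a normal
subgroup of $G$. Let $\gamma$ be an arc whose monodromy is not in $H$, and
whose image is not contained in the image of the exceptional set of $\pi$.
Then there is a divisor $F\subset Y$ over $x$ with $g_F\notin H$ and
\begin{equation}
\ord_Ff\le\ord_0(f\circ\gamma)\qquad\text{for all $f\in{\mathcal O}_x$.}
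\label{arceq}
\end{equation}
\label{monoprop}
\end{prop}

\begin{proof} As $\pi$ is proper and bimeromorphic, $\gamma$ lifts to a
holomorphic curve in $Y$ through some $y\in\pi^{-1}(x)$. Choose a ball $W$
about $y$, so small that every irreducible component of $\pi^{-1}(x)$
meeting $W$ contains $y$. Pull back the covering
$(C\setminus\{0\})/H\to X\setminus\{x\}$ to $W\setminus\pi^{-1}(x)$. It has
nontrivial monodromy along the lift of~$\gamma$.

Since $W$ is a simply-connected manifold, the fundamental group of
$W\setminus\pi^{-1}(x)$ is normally generated by loops round the components
of $\pi^{-1}(x)\cap W$ of codimension 1. So there is a divisor
$F\subset\pi^{-1}(x)$ through $y$ with $g_F\notin H$. Near $y$ the function
$f\circ\pi$ is divisible by the $(\ord_Ff)$th power of a local equation of
$F$. This equation vanishes at $y$, and \eqref{arceq} follows.
\end{proof}

The arcs we use come in families which sweep out an open set, so that a
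general member satisfies the condition on the exceptional set.

\section{The proofs of the main results}

\subsection{The proof of Theorem \ref{kltthm}}

Let $X=C/G$ be as in Example \ref{kltex}. The degree of $C$ is $d=6r$, and
the weights are $w_j=6r/a_j$. The least of them is
$w_m=a_0\cdots a_{m-1}\ge 42$. By induction $\sum_{j<m}1/a_j=1-1/w_m$. As
$a_m=w_m-1$, we find that $\alpha=1$. Thus $X$ has an isolated log terminal
singularity.

Let $\pi:Y\to U$ be a resolution. For nonzero constants
$c_0,c_2,\ldots,c_m$, put
\begin{gather*}
z_0=c_0\tau^{3/N},\qquad
z_j=c_j\tau^{1-r/(a_jN)}\quad(2\le j\le m),\\
z_1=-\tau^{2/N}\Bigl(c_0^2+\sum_{j=2}^mc_j^{a_j}\tau^{a_j-1}\Bigr)^{1/3}.
\end{gather*}
Since $N=r+6$, this is a multivalued curve in $C$. Its monodromy is the
generator $g$ of $G$, so it defines an arc in $X$. Choose the constants to
be general and apply Proposition \ref{monoprop} with $H=\{1\}$. We get a
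divisor $F\subset Y$. Put $v=v_F$, $t=t(v)$ and $I=I(v)$. Taking $f=z_0^N$
in \eqref{arceq} gives $v(z_0)\le 3/N$, so that
\begin{equation}
t\le\frac1{Nr}.
\label{teq}
\end{equation}

We claim that $I=\{0,1\}$ and that equality holds in \eqref{teq}. Since
$\sum_jz_j^{a_j}=0$, the least value of $v(z_j^{a_j})$ is attained at least
twice, and so $|I|\ge 2$. The greatest common divisor of the $w_i$ for
$i\in I$ is $r_I=\prod_{j\notin I}a_j$. Hence $r_I\le r$, with equality only
for $I=\{0,1\}$. There is a Laurent monomial of degree $r_I$ in the $z_i$
for $i\in I$. Its $N$th power is $G$-invariant and has valuation $Nr_It$,
which must therefore be a positive integer. With \eqref{teq} this proves the
claim.

Thus $v(z_0)=3/N$ and $v(z_1)=2/N$. For $j\ge 2$ the rational function
$z_j(z_0/z_1)^{r/a_j}$ is $G$-invariant and has positive valuation. So
$v(z_j)\ge 1-r/(a_jN)$. On the slice $\Sigma=C\cap\{z_0=1\}$ this reads
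\[
v(u_j)=v(z_j)-\frac6{a_jN}\ge 1-\frac1{a_j}\ge\frac67.
\]
It follows that $\Sigma_v$ is a point $p$, at which $u_1^3=-1$ and
$u_2=\cdots=u_m=0$. The functions $u_2,\ldots,u_m$ are coordinates on
$\Sigma$ at $p$. Lemma \ref{conelem}(a) now gives
\begin{equation}
B(v)\ge\tfrac67(m-1)\ge\tfrac{12}7.
\label{bkleq}
\end{equation}

Next let $f\ne 0$ be homogeneous of degree $k$ on $C$. Using the equation of
$C$, write $f$ as a polynomial of degree at most 2 in $z_1$. All the weights
except $w_1$ are divisible by 3, so only one power of $z_1$ occurs. Thus
$f=z_1^eQ(z_0,z_2,\ldots,z_m)$, with $Q$ nonzero and weighted homogeneous of
degree at most $k$. Near $p$, therefore, $f|_\Sigma$ is a unit times a
nonzero polynomial in $u_2,\ldots,u_m$ of degree at most $k/w_m$. So we may
take $\delta=1/42$ in Proposition \ref{coneprop}. By \eqref{bkleq},
\[
(1-\alpha\delta)B(v)\ge\tfrac{41}{42}\cdot\tfrac{12}7=\tfrac{82}{49}>1.
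\]
This violates \eqref{coneeq}, so $\pi$ is not weakly of Fano type.

\subsection{The proof of Theorem \ref{quotthm}}

Let $G$ be as in Example \ref{quotex}, so that $C=\C^m$ and $\alpha=m$. We
begin with the estimate on multiplicities.

\begin{lem} Let $f$ be a nonzero, $S$-invariant, homogeneous polynomial of
degree $k>0$, and let $p\in\C^m$ have no zero coordinate. Then
$\mult_pf\le 2mk/q$.
\label{multlem}
\end{lem}

\begin{proof} The exponent $e=(e_0,\ldots,e_{m-1})$ of each monomial of $f$
satisfies $\sum_ie_i=k$ and $\sum_ie_iq^i\equiv 0$ mod $a$. Reading indices
modulo $m$, define linear functions
\[
\lambda_j(e)=\frac1a\sum_{i=0}^{m-1}e_{i+j}\,q^i-e_{j-1}
\qquad\text{for $j\in\Z_m$.}
\]
As $q^m\equiv 1$ mod $a$, these take integer values on the exponents of $f$.
The coefficients of $\lambda_j$ are $q^i/a$ for $0\le i\le m-2$, and
$q^{m-1}/a-1$. Each has absolute value less than $1/q$, and so
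$|\lambda_j(e)|<k/q$. Using $q^m-1=(q-1)a$ we find that
\[
q\lambda_{j+1}(e)-\lambda_j(e)=e_{j-1}-e_j.
\]
Hence an exponent of degree $k$ is determined by the numbers
$\lambda_j(e)$.

Fix an exponent $e'$ of $f$. Let $P$ be the product of the factors
$\lambda_j-n$, over all $j\in\Z_m$ and all integers $n\ne\lambda_j(e')$ with
$|n|<k/q$. Then $P$ has degree at most $2mk/q$, and vanishes at every
exponent of $f$ except $e'$. So the differential operator
$P(z_0\partial_0,\ldots,z_{m-1}\partial_{m-1})$ takes $f$ to a nonzero
multiple of $z^{e'}$, which does not vanish at~$p$.
\end{proof}

Let $\pi:Y\to U$ be a resolution of $(\C^m/G,0)$, and let $H$ be the normal
subgroup $\langle S,T^\ell\rangle$, of index $\ell$. Write the eigenvalues
of $T$ as $\e^{2\pi i\theta_l}$ with $\theta_l\in(0,1)$. In a basis of
eigenvectors, the curves $\tau\mapsto(c_l\tau^{\theta_l})_l$ define arcs
with monodromy $T\notin H$. By Proposition \ref{monoprop} there is a divisor
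$F\subset Y$ with $g_F=S^iT^j$ and $j$ prime to $\ell$. Put $v=v_F$.

Because $m$ is a power of $\ell$, the element $g_F$ permutes the coordinate
axes in a single cycle. Its eigenvalues are therefore the $m$ distinct $m$th
roots of one number, and no eigenvector has a zero coordinate. Let
$h_0,\ldots,h_{m-1}$ be the linear forms dual to a basis of eigenvectors. By
\eqref{monoeq} the numbers $v(h_l)$ are distinct, and their differences lie
in $\frac1m\Z$. Arranging them in increasing order, we have
\[
v(h_l)\ge v(h_0)+l/m.
\]

When a coordinate $z_i$ is written in terms of the $h_l$, the coefficient of
$h_0$ is nonzero. So $v(z_i)=v(h_0)=t(v)$ for every $i$. Take
$\Sigma=\{z_0=1\}$. The restrictions of $h_1,\ldots,h_{m-1}$ to $\Sigma$
have valuations at least $\frac1m,\ldots,\frac{m-1}m$. Hence $\Sigma_v$ is
their common zero $p$, which is an eigenvector of $g_F$, and Lemma
\ref{conelem}(a) gives
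\[
B(v)\ge\tfrac12(m-1)\ge\tfrac32.
\]

A homogeneous polynomial has the same multiplicity at $p$ as its restriction
to $\Sigma$. By Lemma \ref{multlem} we may take $\delta=2m/q$ in Proposition
\ref{coneprop}. Then $\alpha\delta=2m^2/q<\frac13$, so
$(1-\alpha\delta)B(v)>1$, and $\pi$ is not weakly of Fano type. As $q$ can
be arbitrarily large, the theorem follows.

\subsection{The proof of Theorem \ref{threethm}}

By the classification of groups acting freely on spheres
\cite[Ch.~5--7]{Wolf}, there are two cases. Either $G$ is cyclic, or in
suitable coordinates the diagonal matrices in $G$ form a normal subgroup $H$
of index 3, and $G/H$ permutes the axes cyclically. In the first case
$X=\C^3/G$ is toric, and we are finished by \S 2. So consider the second.

Blow up $\C^3$ at 0, divide by $H$, and take a functorial resolution $W$.
This is a nonsingular toric variety on which $G/H\cong\Z_3$ acts, and its
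fan contains the ray through $(1,1,1)$. Let $E\subset W$ be the
corresponding divisor, and $E^\circ$ its open orbit.

A fixed point of $\Z_3$ lies in the orbit of an invariant cone. A nonzero
invariant cone has an invariant vector in its relative interior, so it is
the ray through $(1,1,1)$. There are no fixed points in the open torus, as
$G$ acts freely. Thus all fixed points lie in $E^\circ$. The group $\Z_3$
acts on the cocharacter lattice of $E^\circ$ with eigenvalues
$\e^{\pm2\pi i/3}$. So there are finitely many fixed points, and these are
the eigenvalues on the tangent space to $E$ at each. The normal eigenvalue
is not 1, since the fixed points are isolated in~$W$.

It follows that each singular point of $W/\Z_3$ has type $\frac13(1,1,2)$,
with $E$ given by the vanishing of the first coordinate. We resolve these
torically, by inserting the rays $\frac13(1,1,2)$ and $\frac13(2,2,1)$. This
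gives a resolution $Y\to X$. Call the exceptional divisors of
$Y\to W/\Z_3$ {\it new}, and the other exceptional divisors of $Y\to X$
{\it old}.

Let $D\subset X$ be the image of $\{z_1z_2z_3=0\}$. Then $(X,D)$ is log
canonical, and $A(F)-\ord_FD$ equals 0 for old $F$, and
$\frac13+\frac23=1$ for new~$F$.

The fixed points in $E^\circ$ come from finitely many points of $\CP^2$,
none lying on a coordinate line. Choose a $G$-invariant form $f$ of some
degree $k$, vanishing at these points but at none of the three coordinate
points. For example, take the product of the $G$-translates of a general
line through each point. Let $D'=\frac3k\dv f$ on $X$. Then
$\ord_FD'>\ord_FD$ for new $F$. So for small rational $\epsilon>0$ the
divisor $D_\epsilon=(1-\epsilon)D+\epsilon D'$ satisfies
\begin{equation}
A(F)-\ord_FD_\epsilon<1\qquad\text{for all old and new $F$.}
\label{stricteq}
\end{equation}

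The curve $\{f=0\}\subset\CP^2$ contains no stratum of the coordinate
triangle. Hence for small $\epsilon$ the divisor of degree 3 on $\CP^2$
corresponding to $D_\epsilon$ is log canonical, and so is $(X,D_\epsilon)$.
As $X$ is log terminal, $\Delta=(1-\eta)D_\epsilon$ is klt for all
$\eta\in(0,1)$. When $\eta$ is small and rational, \eqref{stricteq} still
holds with $\Delta$ in place of $D_\epsilon$. Lemma \ref{critlem} now shows
that $Y\to X$ is of Fano type.

\subsection{The proof of Theorem \ref{cythm}}

Let $X$ and $C$ be as in Example \ref{cyex}. The $x_i$ have weight 6 and the
$y_j$ have weight 5, so that $d=60$ and $\alpha=4$.

First we show that $C$ is terminal. Let $v=\ord_E$ for a divisor $E$ over 0,
and put $t=t(v)$, so that $A(E)=4t+B(v)$. There are three cases.
\begin{itemize}
\item[(i)] If $I(v)$ contains variables of both kinds, then $6t$ and $5t$
are integers. So $t\ge 1$ and $A(E)\ge 4$.
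\item[(ii)] If $I(v)$ contains only variables $x_i$, then $t$ and the eight
numbers $v(y_j)-5t$ are positive elements of $\frac16\Z$. The $y_j$ vanish
on $\Sigma_v$, and their differentials on $\Sigma$ are independent there.
Lemma \ref{conelem}(a) gives $A(E)\ge\frac46+\frac86>1$.
\item[(iii)] If $I(v)$ contains only variables $y_j$, the same argument
gives $A(E)\ge\frac45+\frac45>1$.
\end{itemize}

The tangent cone $\{x_1^{10}+\cdots+x_4^{10}=0\}$ of $C$ is reduced and
irreducible. So the blow-up of $x$ has a single exceptional divisor $F$, and
$\ord_Ff$ is the largest $n$ with $f\in{\mathfrak m}_x^n$. By adjunction
$A(F)=12-10=2$. Every coordinate has weight at least 5, and therefore
\begin{equation}
\ord_Ff\le\tfrac15\wt(f)\qquad\text{for all $f\in{\mathcal O}_x$.}
\label{cyeq}
\end{equation}

Let $\pi:Y\to X$ be a K\"ahler resolution. Then $Y$ is Moishezon and
K\"ahler, and so projective. We claim that $F$ is a divisor on $Y$. By
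Grothendieck \cite[Exp.~XI, Cor.~3.14]{SGA2} the variety $X$ is locally
factorial, so the exceptional set of $\pi$ has pure codimension 1
\cite[Cor.~2.63]{KoMo}. As $X$ is terminal, $K_Y-\pi^*K_X$ is effective and
its support is the whole exceptional set, which contains the centre of $F$.
If this centre were not a divisor then $A_Y(F)\ge 2$, and
\[
A(F)=A_Y(F)+\ord_F(K_Y-\pi^*K_X)>2,
\]
a contradiction. This proves the claim.

If $\pi$ were weakly of Fano type over $x$, then \eqref{cyeq} and
Proposition \ref{keyprop} would give $2=A(F)\le 1+\frac45$. So it is not,
and the proof is complete.

\end{document}
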